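\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cM}{{\cal M}}
\newcommand{\cA}{{\cal A}}
\newcommand{\TC}{T_{\rm C}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Complex singularities from the Schwinger-Dyson equation}\\[4mm]
{\large\bf $-$ A retarded four-fermion interaction at finite temperature $-$}\\[10mm]
{\large ABSTRACT}
\end{center}

For a contact four-fermion interaction, Tanaka and Sasagawa found that the poles
of the fermion propagator stay on the real energy axis below the transition
temperature $\TC$, apart from a narrow region near $\TC$. We treat the same
equation with the interaction carried by a boson of any finite mass. We prove that
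at strong coupling the propagator has complex singularities at all temperatures
from zero up to any fixed fraction of $\TC$, so that it has no spectral
representation of either sign. With the momentum cutoff of the original model and
$T/\TC$ fixed, the highest singularity lies asymptotically at the energy
$z=i\pi\sqrt{T\TC}$, whatever the boson mass and the cutoff. The proofs rest on a
necessary and sufficient condition for the absence of complex poles, which involves
only the Matsubara values of the mass function.

\section{Introduction}

The Schwinger-Dyson equation (SDE) for a fermion is usually solved at imaginary
energies. The singularities of the propagator must then be found by analytic
continuation. Singularities off the real energy axis exclude a spectral
representation and make real-time correlation functions grow exponentially
\cite{HK}, so it is important to know when they occur.

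At zero temperature there is much numerical evidence. In ladder QED the real pole is
absent \cite{FK} and complex branch points appear \cite{AB,Maris}. For massive boson
exchange and for models of QCD, complex poles appear as the coupling grows
\cite{SAB,HPW,PW,AFZ}, while an improved vertex can keep the lowest poles real
\cite{AFMMP}. Complex poles can be counted if timelike data are known \cite{HK2},
and in separable models they follow from the chosen form factor \cite{BBB}. A recent
mathematical study of the ladder equation concerns the existence of Euclidean
solutions \cite{Roberts}.

Less is known at finite temperature. Studies of the real-time propagator commonly
assume a spectral representation and fit it to the Matsubara data \cite{MFN,Qin}.
Tanaka and Sasagawa avoided this assumption by solving the SDE with complex mass
and energy \cite{TS1,TS2}. For a contact interaction in $(1+1)$ dimensions they
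found real poles below $\TC$, except near $\TC$, and later extended the model to
finite density \cite{TS3}. In Ref.~\cite{TS2} they asked whether complex poles are
present in other models and how their position depends on the temperature.

In this paper we answer these questions, at strong coupling, for the family of
boson-exchange models whose heavy-boson limit is the model of Ref.~\cite{TS2}.
To our knowledge, the existence of complex singularities has not been proved
before for the ladder SDE with massive boson exchange, and their position at finite
temperature has not been determined.

Several ingredients come from earlier work. The strong coupling limit resembles the
algebraic model of Munczek and Nemirovsky \cite{MN}. The continuation formula in
Section 2 has the form found by Marsiglio, Schossmann and Carbotte for the Eliashberg
equations \cite{MSC}. Pick matrices have been used to test Matsubara data for
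\emph{positivity} \cite{FYG}. We combine them with the modular function, as in the
classical proof of Picard's theorem, and obtain a test for \emph{complex poles}.

Section 2 defines the model and continues the SDE to complex energy. Section 3
contains the criterion and the theorems on the existence and position of the
singularities. Section 4 gives a summary and comments. The estimates for the
Matsubara solution are proved in Appendix A, and those for its continuation in
Appendix B.

\section{The SDE for a retarded interaction on the complex plane}

We write $P=(\omega,p)$, $Q=(q_0,q)$ and $K=P-Q=(k_0,k)$ for Euclidean momenta.
The frequencies $\omega$ and $q_0$ take the values $\omega_n=h(n+1/2)$ with
$h=2\pi T$, and $\int_Q=h\sum_{q_0}\int_I dq$. At $T=0$ the sum becomes an
integral. The SDE is
\begin{equation}\label{sde}
M(P)=\lambda\int_Q V(K)\,\sigma(Q),\qquad V(K)=\frac{m^2}{K^2+m^2},\qquad
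\sigma=\frac{M}{\Delta},\qquad \Delta(Q)=Q^2+M^2(Q).
\end{equation}
We consider two ranges for the spatial momentum:
\[
\mbox{(I)}\quad I=\{\delta\le|q|\le\Lambda\},\ \ 0\le\delta<\Lambda<\infty,
\qquad\qquad \mbox{(II)}\quad I=\mathbb R .
\]
Equation (\ref{sde}) is the ladder SDE for a vector boson of mass $m$ in the Feynman
gauge, with $e^2=2\pi^2\lambda m^2$. There is no wave-function renormalization,
because $\gamma_\mu\gamma_\nu\gamma_\mu=0$ in two dimensions. The complex energy is
$z=i\omega$. Thus $\re\omega>0$ is the upper half of the $z$ plane, and the
denominator of the propagator is $z^2-p^2-M^2=-\Delta$.

The model of Ref.~\cite{TS2} is case (I) with $m=\infty$, and with $M^2$ replaced by
$s=M^2-i\varepsilon$. Every complex solution $M\ne0$ of that model obeys
$\lambda\int_Q(Q^2+s)^{-1}=1$. The imaginary part gives
$\im s\int_Q|Q^2+s|^{-2}=0$, so $s$ is real, as noted at $T=0$ in Ref.~\cite{TS1}.
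Hence the squared pole energy $q^2+s$ is real at every temperature, and no exception
near $\TC$ is needed. On the branch $s>0$ we have
$(\im M)^2=(\sqrt{s^2+\varepsilon^2}-s)/2<\varepsilon/2$, so the peak of $\im M$
reported there vanishes with $\varepsilon$.

From now on $m$ is finite and fixed, $\varepsilon=0$, and we study the positive
solutions of (\ref{sde}). The results hold for every such solution. Positive
constants $c,C$ are independent of $\lambda$ and $T$ unless stated otherwise.

We first define an energy scale $\eta(T)$. With $\Omega=\sqrt{k^2+m^2}$, let
\begin{equation}
W(k)=h\sum_{k_0}V(K)=\frac{\pi m^2}{\Omega}\coth\frac{\Omega}{2T}.
\end{equation}
In case (I), $\eta^2$ is the largest eigenvalue of the positive kernel $\lambda W$:
\begin{equation}\label{phi}
\lambda\int_I dq\,W(p-q)\phi(q)=\eta^2\phi(p),\qquad \phi>0,\quad\max\phi=1 .
\end{equation}
As $k$ ranges over $[-2\Lambda,2\Lambda]$, each term of $W$ varies by at most a factor
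$1+4\Lambda^2/m^2$. Therefore $\phi\ge c$ and
$c\lambda(1+T)\le\eta^2\le C\lambda(1+T)$. In case (II) we set
\begin{equation}
\eta^2=2\pi^2\lambda mT+\pi\lambda m^2\log\lambda,\qquad \phi=1 .
\end{equation}
In both cases $\eta$ is continuous in $T$ and $\eta^2/T$ is nonincreasing.

\begin{lemma}\label{L1}
{\rm (a)} Fix $b<1$. For large $\lambda$, a positive solution exists if
$\pi T\le b\eta$, and none exists if $\pi T>\eta$.

{\rm (b)} Take any sequence of positive solutions with $\lambda\to\infty$ and
$\pi T\le\eta$. For fixed $0<b_1<b_2<1<b_3$,
\[
\sup_{|\omega|\ge b_1\eta,\ p\in I}M=O(\eta),\qquad
\sup_{|\omega|\ge b_3\eta,\ p\in I}M=o(\eta),
\]
and eventually $M\ge c\eta$ for $b_1\eta\le\omega\le b_2\eta$ and bounded $p$.
\end{lemma}

The proof is in Appendix A. Let $\TC$ be the supremum of the temperatures with a
positive solution. By (a), $\pi\TC\le\eta(\TC)$ and $\pi\TC/\eta(\TC)\to1$.
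Since $\eta^2/T$ is nonincreasing,
\begin{equation}\label{below}
\eta\ge\pi\sqrt{T\TC}\quad\mbox{and}\quad \pi T\le\sqrt\theta\,\eta
\qquad\mbox{for } T\le\theta\TC,\ \ \theta<1 .
\end{equation}
In particular, positive solutions exist throughout this range for large $\lambda$.
At high temperature the term $k_0=0$ dominates $W$. Let $a$ be the largest eigenvalue
of $V(0,p-q)$ on $I$ in case (I), and $a=\pi m$ in case (II). Then, as
$\lambda\to\infty$,
\begin{equation}\label{Tc}
\TC=\frac{2a\lambda}{\pi}(1+o(1)),\qquad
\eta=\pi\sqrt{T\TC}\,(1+o(1))\quad\mbox{at fixed } T/\TC>0 .
\end{equation}

Next we pass to complex $\omega$ at $T>0$. A \emph{continuation} of $\sigma$ to a
domain $U$ is a function $\sigma(\omega,q)$ that is holomorphic in $\omega\in U$,
measurable in $q$, locally bounded in $(\omega,q)$, and takes the given values at
all Matsubara frequencies in $U$. We call it \emph{tempered} if
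$|\sigma|\le C(1+|\omega|+|q|)^N$ for some $C$ and $N$. A polynomially bounded
holomorphic function on a right half-plane vanishes if it vanishes at the $\omega_n$,
by the Blaschke condition and $\sum_{n\ge0}1/\omega_n=\infty$ \cite{Garnett}.
So tempered continuations to half-planes are unique (compare Ref.~\cite{BM}). We define
\begin{equation}
\Gamma=\inf\{y>0:\ \sigma\mbox{ has a tempered continuation to }\re\omega>y\}.
\end{equation}
A spectral representation $\sigma=\int d\rho(E,q)/(E-z)$ implies $\Gamma=0$.
Here $\rho$ may have either sign, with total variation growing at most polynomially
in $q$. The contact model has $\Gamma=0$.

For a function $u$ given on a complex domain and at all Matsubara frequencies, put
\begin{align}
(\cA u)(\omega,p)&=\lambda m^2\int_I dq\,(F+G),\qquad
F=h\sum_l\frac{u(\omega_l,q)}{(\omega-\omega_l)^2+\Omega^2},\label{A}\\
G&=\frac{\pi}{2\Omega}\sum_\pm\left[\coth\frac{\Omega}{2T}\mp i\tan\frac{\omega\mp i\Omega}{2T}\right]
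u(\omega\mp i\Omega,q).\label{G}
\end{align}
The brackets vanish at $\omega=\omega_n$, where $\cA u$ reduces to $\lambda\int_QVu$.
At $\omega=\omega_l\pm i\Omega$, the residues of $F$ and $G$ are
$\mp i\pi Tu(\omega_l,q)/\Omega$ and $\pm i\pi Tu(\omega_l,q)/\Omega$. They cancel
wherever $u$ is holomorphic.

Let $U$ be a convex domain in $\re\omega>0$, symmetric about the real axis. A
\emph{pole-free continuation} of $M(\cdot,p)$ is a holomorphic function $\cM$ on $U$
that is real on the real axis, equals $M$ at the Matsubara frequencies in $U$ (at all
real points if $T=0$), and satisfies $\Delta=\omega^2+p^2+\cM^2\ne0$ in $U$. No growth
condition is imposed.

\begin{lemma}\label{L2}
If $\sigma$ has a tempered continuation to $\re\omega>y$, then $\cM=\cA\sigma$ is a
pole-free continuation of $M(\cdot,p)$ to this half-plane for every $p\in I$, and
$\sigma\Delta=\cM$.
\end{lemma}

The proof is in Appendix B.

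\section{Analytical results}

\subsection{A criterion for complex poles}

Let ${\bf K}(\xi)=\int_0^{\pi/2}(1-\xi\sin^2\vartheta)^{-1/2}d\vartheta$. For real
$\omega>0$ and real $M$, define
\begin{equation}\label{t}
\xi=\frac12\left(1+\frac{M}{\sqrt{\omega^2+p^2+M^2}}\right),\qquad
t=\frac{{\bf K}(1-\xi)}{{\bf K}(\xi)} .
\end{equation}
We use the following classical fact \cite{Ahlfors}. The inverse $\xi=L(t)$ of the
second relation is the elliptic modular function at $\tau=it$. It extends to a
holomorphic covering of $\mathbb C\setminus\{0,1\}$ by the half-plane $\re t>0$. It maps
the positive axis one-to-one onto $(0,1)$, and $L(1)=1/2$.

\begin{theorem}\label{T1}
Let $T>0$, $y\ge0$ and $p\in\mathbb R$. Let real values $M(\omega_n,p)$ be given for
$\omega_n>y$, and let $t_n$ be the corresponding numbers (\ref{t}). A pole-free
continuation to $\re\omega>y$ exists if and only if all finite matrices
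\begin{equation}\label{pick}
\left[\frac{t_n+t_l}{\omega_n+\omega_l-2y}\right]_{y<\omega_n,\omega_l\le\omega_N}
\end{equation}
are positive semidefinite. The continuation is then unique.
\end{theorem}

\begin{proof}
Let $\cM$ be a pole-free continuation to a domain $U$. Since $U$ is simply connected,
$\sqrt\Delta$ is holomorphic, and so is $\xi=(1+\cM/\sqrt\Delta)/2$. Moreover
\[
4\xi(1-\xi)=(\omega^2+p^2)/\Delta\ne0\qquad\mbox{for }\re\omega>0 .
\]
Hence $\xi$ omits $0$ and $1$, and lifts to a holomorphic $t(\omega)$ with $\re t>0$ and
$\xi=L(t)$. We choose the lift that agrees with (\ref{t}) at one real point. By
uniqueness of path lifting, it agrees at all real points of $U$.

Conversely, let $t(\omega)$ be holomorphic, real on the real axis, with $\re t>0$.
Put $\xi=L(t)$ and
\begin{equation}\label{inv}
\cM=\sqrt{\omega^2+p^2}\;\frac{2\xi-1}{2\sqrt{\xi(1-\xi)}} .
\end{equation}
Then $\cM$ is holomorphic and $\Delta=(\omega^2+p^2)/[4\xi(1-\xi)]\ne0$.

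The problem is therefore to find $t$ with $\re t>0$ and $t(\omega_n)=t_n$. By the
Nevanlinna-Pick theorem \cite{Garnett}, this is possible on $\re\omega>y$ exactly when
the matrices (\ref{pick}) are positive semidefinite. The function $(1-t)/(1+t)$ is
bounded, so $t$ is unique. Uniqueness also gives $t(\bar\omega)=\overline{t(\omega)}$.
\end{proof}

The same lift controls the continuation at strong coupling.

\begin{lemma}\label{L3}
Take a sequence as in Lemma \ref{L1}(b), a bounded sequence of momenta $p\in I$, and a
fixed domain $U$ in the plane of $x=\omega/\eta$. Suppose that $M(\cdot,p)$ has
pole-free continuations $\cM$ to $\eta U$. Suppose also that $U$ is a half-plane, or that
$\cM=o(\eta)$ on a real interval in $U$. Then $\cM(\eta x,p)/\eta\to0$ locally
uniformly in $U$.
\end{lemma}

\begin{proof}
The functions $(1-t)/(1+t)$ of $x$ are bounded by $1$. Every subsequence has a further
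subsequence on which they converge locally uniformly to some $\varphi$, and on which
$h/\eta\to\hat h$. By (\ref{t}), $\varphi$ vanishes at each limit in $U$ of real points
where $\cM=o(\eta)$. If these fill an interval, then $\varphi=0$. If $U$ is a
half-plane, Lemma \ref{L1}(b) shows that they include all large real $x$ when $\hat h=0$,
and all large $x=\hat h(n+1/2)$ when $\hat h>0$. Again $\varphi=0$, because $\varphi$ is
bounded. Thus $t\to1$ and $\xi\to1/2$, and (\ref{inv}) gives the claim.
\end{proof}

\subsection{Existence of complex singularities}

\begin{theorem}\label{T2}
Consider case (I) or (II). Fix $\theta,\kappa\in(0,1)$ and $p\in I$. There is a
$\lambda_0$ such that the following holds for $\lambda\ge\lambda_0$.

{\rm (i)} For every $0<T\le\theta\TC$, $M(\cdot,p)$ has no pole-free continuation to
$\re\omega>(1-\kappa)Y$, where $Y=\max\{\pi T,\eta-2\pi T\}\ge\eta/3$. Consequently
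\begin{equation}
\Gamma\ge(1-\kappa)Y\ge\frac{1-\kappa}{3}\,\pi\sqrt{T\TC},
\end{equation}
and the propagator has no spectral representation.

{\rm (ii)} At $T=0$ the propagator has, for some real momentum, a pole with
$|\im z-\eta|<\kappa\eta$ and $0<|\re z|<\kappa\eta$.
\end{theorem}

\begin{proof}
(i) Suppose that pole-free continuations exist along a sequence with
$\lambda\to\infty$. By (\ref{below}) we may assume $h/\eta\to\hat h\in[0,2\sqrt\theta]$.
Then $Y/\eta\to\hat Y=\max\{\hat h/2,1-\hat h\}$. Choose $b$ with
$(1-\kappa)\hat Y<b<\hat Y$. Lemma \ref{L3} gives $\cM/\eta\to0$ locally uniformly in
$\re x>b$.

On the other hand, some $x_*\in(b,1)$ is a limit of points $\omega_n/\eta$. If
$\hat h=0$, every point of $(b,1)$ is one. If $\hat h>0$, take the largest
$\hat h(n+1/2)<1$. It exists because $\hat h/2\le\sqrt\theta$, and it is at least
$\hat Y$. At these frequencies $M\ge c\eta$ by Lemma \ref{L1}(b), which is a
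contradiction. The bound on $\Gamma$ follows from Lemma \ref{L2} and (\ref{below}).

(ii) Let ${\cal R}_y=\{|\re\omega-\eta|<\kappa\eta,\ |\im\omega|<y\}$. By Lemma
\ref{L1}(b), $M=o(\eta)$ for $x\ge1+\kappa/2$, while $M\ge c\eta$ at $x=1-\kappa/2$. By
Lemma \ref{L3}, $M(\cdot,p)$ therefore has no pole-free continuation to
${\cal R}_{\kappa\eta/2}$ for large $\lambda$.

Call an extension of $M$ to ${\cal R}_y\times I$ regular if it is jointly continuous,
holomorphic in $\omega$, and bounded when $\omega$ stays in a compact set. Let $H$ be the
supremum of those $y$ that admit a regular extension with $\Delta\neq0$, with $H=0$ if
there are none. We have shown that $H\le\kappa\eta/2$.

We claim that $M$ has a regular extension to ${\cal R}_{H+m}\times I$. If $H=0$, it is
given by the integral (\ref{sde}) itself. Let $H>0$. Then $\sigma$ is holomorphic in
${\cal R}_H$. It is bounded on compact subsets uniformly in $q$, since $\Delta$ has no
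zeros and grows like $q^2$. As a function of $q_0$, the kernel $V$ is singular only at
$q_0=\omega\pm i\Omega$, where $\Omega\ge m$. For $\omega\in{\cal R}_{H+m}$, replace the
real $q_0$ axis by a graph over it that leaves the axis only within a compact subset of
${\cal R}_H$, and that crosses the line $\re q_0=\re\omega$ at a distance less than $m$
from $\omega$. By Cauchy's theorem, the integral does not depend on the choice of this
graph. It converges uniformly in the momentum, because $V=O(\Omega^{-2})$ on the deformed
part and $|V|$ is at most a constant times its value at $\re\omega$ on the rest. The same
graph serves for nearby $\omega$, so the extension is regular.

By the definition of $H$, $\Delta$ must vanish somewhere in ${\cal R}_{H+m}\times I$. For
large $\lambda$ we have $H+m\le\kappa\eta$. The zero is not at real $\omega$, where
$\Delta>0$. The mass function does not vanish there, since $\omega^2+q^2\ne0$. So the
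zero is a pole of the propagator.
\end{proof}

\subsection{The position of the highest singularity}

\begin{theorem}\label{T3}
Consider case (I) with $T=\theta\TC$, and fix $\theta,\kappa\in(0,1)$. For large
$\lambda$ the following holds.

{\rm (i)} $\sigma$ has a unique bounded continuation to $\re\omega>(1+\kappa)\eta$.

{\rm (ii)} This function does not extend to a continuation on the half-strip
$\re\omega>(1-\kappa)\eta$, $|\im\omega|<\kappa\eta$.

\noindent
Thus the propagator is singular in the square of half-side $\kappa\eta$ around $z=i\eta$,
and it is regular above this square. In particular,
\begin{equation}\label{main}
\lim_{\lambda\to\infty}\frac{\Gamma}{\pi\sqrt{T\TC}}=1 .
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{Tc}), $T$, $\eta$ and $\lambda$ are of the same order, and
$h/\eta\to\hat h=2\sqrt\theta$. Also $\Omega=O(1)$. Let
${\cal Z}=\hat h(\mathbb Z+1/2)$. Both statements become stronger as $\kappa$ decreases.
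So we may assume that $[1-\kappa,1+\kappa]$ contains no point of ${\cal Z}$ other than
possibly $1$. In particular $\sqrt\theta<1-\kappa$.

Part (i) is proved in Appendix B. There we also show that $\cM=\cA\sigma$ is
$O(1/\eta)$ on the half-plane.

Suppose that (ii) fails along a sequence with $\lambda\to\infty$. Let
$U=\{\re x>1-\kappa,\ |\im x|<\kappa/2\}$. The shifts $\pm i\Omega$ in (\ref{G}) are
$O(1)$, and the poles of $F$ and $G$ cancel. Hence $\cM=\cA\sigma$ is holomorphic on
$\eta U$. The identity $\sigma\Delta=\cM$ persists there. A zero of $\Delta$ would force
$\cM=0$ and $\omega^2+p^2=0$, so $\cM$ is a pole-free continuation. Lemma \ref{L3}
applies to every sequence of momenta in $I$. Together with Cauchy's estimates it gives
\begin{equation}\label{small}
\cM=o(\eta),\qquad \partial_\omega^j\sigma=o(\eta^{-1-j})\quad(j=0,1,2),
\end{equation}
uniformly in the momentum and for $x$ in compact subsets of $U$.

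Let $F_<$ be the part of $F$ with $\omega_l\le(1-\kappa)\eta$. The function
\begin{equation}
Z(\omega,p)=\cM(\omega,p)-\lambda\int_Idq\,W(p-q)\,\sigma(\omega,q)-\lambda m^2\int_Idq\,F_<
\end{equation}
is holomorphic on $\eta U$. We first bound it on compact subsets of
$U\setminus{\cal Z}$. With $g=\sigma\tan(\omega/2T)$, Eq.~(\ref{G}) reads
\[
m^2G=\frac W2\,[\sigma(\omega+i\Omega)+\sigma(\omega-i\Omega)]
+\frac{i\pi m^2}{2\Omega}\,[g(\omega+i\Omega)-g(\omega-i\Omega)] .
\]
Since $W=O(\eta)$, Taylor's formula and (\ref{small}) give $m^2G-W\sigma=o(\eta^{-2})$.
All values $\sigma(\omega_l,q)$ in $F-F_<$ are uniformly $o(1/\eta)$, by Lemma
\ref{L1}(b) and (\ref{small}). So $F-F_<=o(\eta^{-2})$ as well. It follows that
$Z=o(1/\eta)$. By the maximum principle, this bound holds on all compact subsets of $U$.

For real $\omega$, every term of $F_<$ is positive. Since
$\omega_0/\eta\to\sqrt\theta$, Lemma \ref{L1}(b) gives $\sigma(\omega_0,q)\ge c/\eta$.
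The term $l=0$ is therefore at least $c\eta^{-2}$ for bounded $x$. Let $\omega_*$ be the
first Matsubara frequency above $(1+\kappa)\eta$. For large $\lambda$ we obtain
\begin{equation}\label{super}
\cM(\omega,p)\ge\lambda\int_Idq\,W(p-q)\,\sigma(\omega,q)+\frac c\eta,
\qquad (1-\kappa/2)\eta\le\omega\le\omega_* .
\end{equation}
The function $\inf_p\cM(\omega,p)$ is continuous on this segment, and it is nonnegative
at $\omega_*$. Wherever it is nonnegative we have $\sigma\ge0$, so by (\ref{super}) it is
at least $c/\eta$. Hence $\cM>0$ on the whole segment.

Now set $\omega=(1-\kappa/2)\eta$, multiply (\ref{super}) by $\phi(p)$ and integrate.
By (\ref{phi}),
\[
\int_Idp\,\phi\,\cM\ \ge\ \int_Idq\,\phi\,\cM\,\frac{\eta^2}{\Delta}.
\]
But $\Delta/\eta^2\to(1-\kappa/2)^2<1$ uniformly, by (\ref{small}). This contradiction
proves (ii).

By (i), (ii) and the uniqueness of tempered continuations,
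$(1-\kappa)\eta\le\Gamma\le(1+\kappa)\eta$. With (\ref{Tc}), this gives (\ref{main}).
\end{proof}

\section{Summary and Comments}

The real poles found in Ref.~\cite{TS2} are exact for the contact interaction, also near
$\TC$. They do not describe the strong coupling limit at any finite boson mass. In that
limit the propagator has complex singularities for $0\le T\le\theta\TC$, with or without
a momentum cutoff. At $T=0$ these include poles that approach the Euclidean axis. This
agrees with the numerical finding that a strong ladder interaction produces complex
poles \cite{HPW,PW,AFZ}.

With the cutoff, we obtained the temperature dependence of the highest singularity:
\[
\frac{\Gamma}{\pi\TC}\ \longrightarrow\ \sqrt{\frac{T}{\TC}}\qquad(0<T<\TC,\ \lambda\to\infty).
\]
The boson mass and the cutoff enter only through $\TC$. The singularity moves
\emph{away} from the real axis as the temperature rises. Above $\TC$ the solution $M=0$
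has only the real poles $z=\pm p$, so the limiting curve drops from $1$ to $0$ at the
transition. A reconstruction that assumes a spectral function cannot be exact below
$\theta\TC$ at strong coupling, even if negative weights are allowed.

The mechanism is simple. At strong coupling the boson transfers little energy on the
scale $\eta$, and the SDE resembles the algebraic equation of Ref.~\cite{MN}. The mass is
of order $\eta$ for $|\omega|<\eta$ and negligible beyond. Pole-free continuations form a
normal family, so they cannot develop such an edge.

In case (I), the proofs are unchanged if $I$ is a ball in any number of spatial
dimensions. The theorems therefore also cover the $(3+1)$-dimensional ladder equation
with a three-momentum cutoff, when wave-function renormalization is neglected. Theorem
\ref{T1} does not use the SDE. It applies to any real Matsubara mass function, and one
negative eigenvalue of a finite matrix (\ref{pick}) excludes a pole-free continuation.

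Some questions remain open. We have no explicit value for $\lambda_0$, so we make no
claim at the particular couplings used in Ref.~\cite{TS2}. We do not describe the limit
$T\to\TC$ at fixed $\lambda$. At $T>0$ we have not decided whether the singularity is a
pole or a branch point, and without a cutoff we have only the lower bound on $\Gamma$.
Finally, all statements concern the ladder equation, and vertex corrections may change
the analytic structure \cite{AFMMP}.

\appendix
\section*{Appendix A. Estimates for the Matsubara solution}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}
\newcommand{\near}{{|k_0|\le r\eta}}

We prove Lemma \ref{L1}. Limits are taken as $\lambda\to\infty$. They are uniform in $P$
and in $T$ with $\pi T\le\eta$.

\paragraph{Two estimates for the kernel.}
For any $M\ge0$ we have $\sigma\le1/(2|Q|)\le|q_0q|^{-1/2}$. Also
\[
\int_Idq\,V(K)|q|^{-1/2}\le C(k_0^2+m^2)^{-\nu/2},
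\]
with $\nu=2$ in case (I) and $\nu=3/2$ in case (II). In case (II) the integral is largest
at $p=0$, by the rearrangement inequality. Next, uniformly in $h$,
\[
h\sum_{|k_0|>R}|k_0|^{-\nu}|q_0|^{-1/2}\le CR^{1/2-\nu}.
\]
To see this, use $|k_0|^{-\nu}\le R^{-\nu}$ when $|q_0|\le R$. Otherwise bound the summand
by $|k_0|^{-\nu-1/2}+|q_0|^{-\nu-1/2}$. Each sum is bounded by a constant times the
corresponding integral, since nonzero frequencies have modulus at least $h/2$.

It follows that $B_0=\sup_P\lambda\int_QV/(2|Q|)$ is finite for each $\lambda$ and $T$.
So every positive solution is bounded by $B_0$. It is also Lipschitz, because
$|\nabla V|\le V/m$. Moreover, for fixed $r>0$,
\begin{equation}\label{tail}
\lambda\int_{|k_0|>r\eta}V\sigma\le C\lambda(r\eta)^{1/2-\nu}=o(\eta).
\end{equation}
Here we used $\lambda\le C\eta^2$ in case (I) and $\lambda\le C\eta^2/\log\lambda$ in
case (II).

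The second estimate is
\begin{equation}\label{mass}
\lambda\int_\near V(K)\,\phi(q)=(1+o(1))\,\eta^2\phi(p).
\end{equation}
In case (I) it follows from (\ref{phi}), since the omitted part is $O(\lambda/\eta)$. In
case (II), put $X=\eta^2/(\pi\lambda m^2)=h/m+\log\lambda$. The left side of (\ref{mass}),
divided by $\pi\lambda m^2$, equals
\[
h\sum_\near\frac1{\sqrt{k_0^2+m^2}}=\frac hm+2\log\frac{r\eta}m+O\!\left(\log(2+h/m)\right)
=X+O(\log X).
\]
In case (II) we may also restrict the integral to $|k|\le r\eta$, which changes it only
by $O(\lambda)=o(\eta^2)$.

\paragraph{Upper bounds.}
Let $S(b)=\limsup\sup_{|\omega|\ge b\eta,\,p}M/(\eta\phi)$. Inserting
$\sigma\le1/(2|q_0|)$ into (\ref{sde}) and using (\ref{tail}) and (\ref{mass}) with
$r=b/2$, we find $S(b)<\infty$ for every $b>0$. Inserting $\sigma\le M/q_0^2$ instead
gives $S(b+r)\le S(b)/b^2$ for every $r>0$. For $1<b<b_3$, iteration with
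$r=(b_3-b)/j$ gives $S(b_3)\le b^{-2j}S(b)$ for all $j$. Hence $S(b_3)=0$.

\paragraph{A test function.}
For a closed interval $J\subset(-1,1)$, let $\chi_J$ be the positive arch of a cosine
that vanishes at the ends of $J$, extended by zero. With $\alpha=\pi/|J|$,
\[
\chi_J(x+v)+\chi_J(x-v)\ge2\cos(\alpha v)\chi_J(x)\qquad\mbox{for }|\alpha v|\le\pi/2 .
\]
Put $\psi=\chi_J(\omega/\eta)\phi(p)$ in case (I), and
$\psi=\chi_J(\omega/\eta)\chi_{[-\rho,\rho]}(p/\eta)$ in case (II). The kernel is even in
$k_0$ and in $k$ separately. So (\ref{mass}), with $r$ arbitrarily small, gives
$\lambda\int_QV\psi\ge(1-o(1))\eta^2\psi$.

For small $\rho$ and large $\lambda$, we have $Q^2\le\gamma\eta^2$ on the support of
$\psi$, with a fixed $\gamma<1$. Suppose that $M\ge0$ and that $w\psi\le M\le B$ on this
support. Then $\sigma\ge M/(Q^2+BM)\ge w\psi/(\gamma\eta^2+Bw)$ there, and therefore
\begin{equation}\label{sub}
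\lambda\int_QV\sigma\ge(1-o(1))\,\frac{\eta^2}{\gamma\eta^2+Bw}\,w\psi .
\end{equation}

\paragraph{Lower bound.}
Choose $J\subset(0,1)$ with $[b_1,b_2]$ in its interior. If $\psi$ vanishes at all
Matsubara frequencies, there is nothing to prove. Otherwise let $w=\inf M/\psi>0$, taken
over $\psi>0$. By the upper bound we can take $B=C\eta$. Then (\ref{sde}) and (\ref{sub})
give $\gamma\eta^2+Cw\eta\ge(1-o(1))\eta^2$. So $w\ge c\eta$, which completes part (b).

\paragraph{Existence.}
Let $\pi T\le b\eta$, and choose $J=[-b',b']$ with $b<b'<1$, so that $\psi\ne0$. Consider
the functions with $w\psi\le M\le B_0$ and Lipschitz constant at most $B_0/m$. They form a
convex set that is compact for locally uniform convergence. For large $\lambda$ and small
$w$, (\ref{sub}) shows that the right side of (\ref{sde}) maps this set into itself. The
map is continuous by dominated convergence. The Schauder-Tychonoff theorem gives a fixed
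point, which is strictly positive because $V>0$.

\paragraph{Nonexistence.}
We have $\lambda\int_QV\phi/Q^2\le\eta^2\phi/(\pi T)^2$. In case (I) this follows from
(\ref{phi}). In case (II), separating the term $k_0=0$ gives
\[
\lambda\int_Q\frac V{Q^2}\le\frac{\pi\lambda mh}{(\pi T)^2}+\pi\lambda m^2\sum_l\frac1{\omega_l^2}
=\frac{2\pi^2\lambda mT+\pi^3\lambda m^2/4}{(\pi T)^2},
\]
which suffices when $\log\lambda\ge\pi^2/4$. Since $\sigma\le M/Q^2$, we get
$\sup M/\phi\le(\eta/\pi T)^2\sup M/\phi$. Hence $M=0$ if $\pi T>\eta$. \qed

\section*{Appendix B. Estimates on the complex plane}
\setcounter{equation}{0}\renewcommand{\theequation}{B.\arabic{equation}}

\paragraph{Proof of Lemma \ref{L2}.}
Here constants may depend on $\lambda$, $T$ and $p$. Let $u$ be holomorphic and tempered
on $\re\omega>y$, with $\int_QV|u|<\infty$. For fixed $q$, $F+G$ is holomorphic there.
Take $0<d<\min\{\pi T,m\}$. Outside the disjoint discs of radius $d$ around the points
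$\omega_l\pm i\Omega$, we have
\[
|F|\le\left(1+\frac{|\omega-\omega_0|}d\right)^2h\sum_l\frac{|u(\omega_l,q)|}{(\omega_0-\omega_l)^2+\Omega^2}.
\]
In the same region, the brackets in (\ref{G}) are at most
$C\min\{1,e^{-(\Omega-|\omega|)/T}\}$ in modulus. Hence
$|G|\le C(1+|\omega|)^{N+1}\Omega^{-2}$. Both bounds are integrable in $q$. By the maximum
principle, their sum bounds $F+G$, up to a constant, also inside the discs that lie in
the half-plane. Since $d$ is arbitrarily small, $\cA u$ is holomorphic on $\re\omega>y$
and polynomially bounded on every smaller half-plane.

Now take $u=\sigma$ and $\cM=\cA\sigma$. Then $\cM(\omega_n,p)=M(\omega_n,p)$ by
(\ref{sde}). The functions $\sigma\Delta-\cM$ and
$\cM(\omega)-\overline{\cM(\bar\omega)}$ are polynomially bounded and vanish at the
$\omega_n$, so they vanish identically. At a zero of $\Delta$ we would have $\cM=0$, and
then $\omega^2+p^2=0$. This is impossible for $\re\omega>0$. \qed

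\paragraph{Proof of Theorem \ref{T3}(i).}
Let $y=(1+\kappa)\eta$. Its distance from the Matsubara frequencies is at least $c\eta$.
Consider functions $\cM(\omega,q)$ that are holomorphic for $\re\omega>y$, continuous up
to the boundary, and measurable in $q$, in the ball
\[
\|\cM\|=\sup_{\re\omega\ge y,\ q\in I}|\cM(\omega,q)|/\phi(q)\le\rho\eta .
\]
Define $u[\cM]=\cM/(\omega^2+q^2+\cM^2)$ on the half-plane. At the frequencies
$\omega_l<y$, let $u[\cM]$ equal the given $\sigma(\omega_l,q)$. Since
$|\omega^2+q^2|\ge y^2$ on the half-plane,
\begin{equation}\label{lip}
\|u[\cM]-u[\cM']\|\le\frac{\gamma}{\eta^2}\|\cM-\cM'\|,\qquad
\gamma=\frac{(1+\kappa)^2+\rho^2}{[(1+\kappa)^2-\rho^2]^2}.
\end{equation}
We fix $\rho$ so small that $\gamma<1$.

On the line $\re\omega=y$, the tangents in (\ref{G}) are bounded, while
$\coth(\Omega/2T)\to\infty$ uniformly. Also
$|(\omega-\omega_l)^2+\Omega^2|\ge(y-\omega_l)^2$, and $\lambda=O(\eta)$. Using
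(\ref{phi}), we obtain on this line
\[
\lambda m^2\!\int_Idq\,|G|\le(1+o(1))\,\eta^2\|u\|\,\phi(p),\qquad
\lambda m^2\!\int_Idq\,|F|\le C\sup_{l,q}|u(\omega_l,q)| .
\]
If $d$ is small, the discs in the preceding proof do not meet the line. So $\cA u$ is
continuous and polynomially bounded on the closed half-plane. By the
Phragm\'en-Lindel\"of theorem, the sum of these two bounds holds throughout it.

The map $\cM\mapsto\cA u[\cM]$ therefore has Lipschitz constant at most $\gamma+o(1)$.
It sends $0$ to a function of norm $O(1/\eta)$, because
$\sigma(\omega_l,q)\le1/(2\pi T)$. For large $\lambda$ it is a contraction of the ball,
and its fixed point has $\|\cM\|=O(1/\eta)$.

It remains to compare this fixed point with the given solution. At the frequencies
$\omega_n>y$, both solve (\ref{sde}) with the same values of $\sigma$ at $\omega_l<y$.
Both are bounded by $\rho\eta\phi$, the latter by Lemma \ref{L1}(b). By (\ref{phi}) and
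the pointwise form of (\ref{lip}), the supremum of their difference divided by $\phi$ is
at most $\gamma$ times itself. So they coincide, and $u[\cM]$ is a bounded continuation of
$\sigma$. Its uniqueness was shown in Section 2. \qed

\end{document}
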